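\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\q{\mathbb{Q}}
\newcommand\z{\mathbb{Z}}
\newcommand\ql{\mathbb{Q}_l}
\newcommand\af{\mathbb{A}}
\newcommand\dual{\mathbb{D}}
\newcommand\pd{{}^{p}\!D}
\newcommand\mm{\mathit{MM}}
\newcommand\gp{\mathfrak{p}}
\newcommand\cl{\mathcal{L}}
\DeclareMathOperator\spe{Spec}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}

\begin{document}

\title{Weights for mixed motivic sheaves\\ via a double cover and a tensor square}
\author{Claude}
\date{Autonomous unpublished manuscript}
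\maketitle

\begin{abstract}
Bondarko proved that the motivic $t$-structure exists for Beilinson motives over a reasonable scheme once it exists over algebraically closed fields. He also proved that over a very reasonable scheme its transversality to the Chow weight structure is inherited from fields. We give a short proof of these results. Transversality amounts to the purity of simple objects, which we obtain from a general double cover and a tensor square on a curve. Frobenius weights, Gabber's purity theorem for perverse sheaves, and weight spectral sequences are not used. The argument applies to all equicharacteristic reasonable schemes, including those of finite type over $K[[\pi]]$.
\end{abstract}

\tableofcontents

\section*{Introduction}

Beilinson \cite{beih} conjectured that a scheme $S$ carries an abelian category $\mm(S)$ of mixed motivic sheaves, whose objects have weight filtrations with semisimple factors and realize to perverse sheaves. The natural candidate consists of those constructible Beilinson motives over $S$ whose $l$-adic realization is perverse. One has to show that this is the heart of a $t$-structure $t_l$, and that $t_l$ is \emph{nice}, i.e., transversal to the Chow weight structure. Both statements are conjectural already over a field.

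The two main theorems of Bondarko's paper \cite{bmm} reduce them to that case. Let $S$ be \emph{reasonable}, i.e., of finite type over a regular scheme of dimension at most one. By Theorem 3.1.4 of ibid., $t_l$ exists over $S$ if it exists over the residue fields of $S$. By Theorem 3.4.1, the same is true of niceness if $S$ is \emph{very reasonable}. This means that $S$ has a smooth cover by a limit of schemes of finite type over a field, with smooth affine transition maps. By Propositions 3.2.3 and 3.4.3, both hypotheses can be checked over one universal domain of each relevant characteristic.

The difficult theorem is the second one. Its proof in \cite{bmm} lifts weight decompositions by intermediate extension, and controls them through Chow-weight spectral sequences for perverse homology. These are studied by descent to schemes of finite type over a prime field. There one applies Deligne's Weil II \cite{weil2}, Gabber's purity theorem \cite[\S5.3]{bbd}, and, in characteristic zero, Huber's mixed sheaves \cite{hub}.

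We prove all the statements above without any theory of weights for sheaves. Beyond the standard formalism, the proof needs only Artin vanishing and the weak Lefschetz theorem. It is the same in all characteristics, and it gives niceness over every equicharacteristic reasonable scheme. This includes all very reasonable schemes, and also $\spe K[[\pi]]$, which is named in Remark 2.1.2(IV.2) of \cite{bmm} as lying outside the method used there.

Here is the idea. Niceness says that simple objects are pure. Let $P$ be simple and generically of weight $m$. Duality and induction on the dimension leave a single bound to be checked: at a point $x$, which can be treated as closed, the motive $H^{-1}(P_x)$ must have weights $\le m-1$. We fibre a neighbourhood of $x$ over a trait. On a general double cover, $H^{-1}(P_x)$ becomes a quotient of $H^{-1}_c$ of the special fibre. By Artin vanishing, the realization of the latter embeds in $H^{-1}_c$ of the generic fibre. The formal properties of Chow weights then give a bound that is too large by one. For the tensor square the error is still one, so it disappears when we divide by two.

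These steps have well-known ancestors. Testing the weights of a perverse sheaf on $H^0$ of affine \'etale schemes is the strategy behind Gabber's theorem; see \cite[5.2.1, 5.3.1]{bbd}. The tensor power argument is Deligne's \cite[1.8.1]{weil2}. Zhang \cite{zha} combines it with Artin vanishing and weak Lefschetz to reprove the Riemann hypothesis over finite fields. Twisting by a general cyclic cover to concentrate cohomology in one degree goes back to work of Katz, and Wen \cite{wen} has recently used it to deduce the decomposition theorem from Deligne's theorems on local systems. We need only one vanishing statement of this kind, and we prove it directly. The passage from a trait to a curve is in the spirit of Ito \cite{ito}, whose method is suggested in the remark of \cite{bmm} just cited. Our contribution is to carry out such an argument with Chow weights alone. For the existence of $t_l$ and for the change of fields we condense Bondarko's own arguments; see also \cite{vai} on gluing from points.

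The paper is arranged as follows. In \S\ref{sprel} we express transversality in terms of simple objects. In \S\ref{smot} we list the facts that we quote and prove two unconditional lemmas. The main theorem is stated and proved in \S\ref{smain}. In \S\ref{ssup} we treat characteristic zero and the choice of $l$, and comment on the scope of the method.

\begin{notat}
Schemes are separated, excellent, Noetherian and reasonable. Until \S\ref{sindl} a prime $l$ is fixed and is invertible on all of them. A scheme is \emph{equicharacteristic} if it admits a morphism to the spectrum of a field. A \emph{trait} is the spectrum of a discrete valuation ring. A \emph{universal domain} is an algebraically closed field of infinite transcendence degree over its prime field.

A point $x\in S$ is identified with the morphism $\spe k(x)\to S$, and $M_x=x^*M$. The functor $x^!$ is the $!$-pullback to the closure of $x$, followed by restriction to $x$. Other pullbacks are also written as subscripts or restrictions. All triangles are distinguished.
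\end{notat}

\section{Preliminaries on weights and hearts}\label{sprel}

In \S\ref{sws} we fix our notation for weight structures. In \S\ref{ssimple} we prove the criterion for transversality that is used throughout.

\subsection{A reminder on weight structures}\label{sws}

We use only the following properties of a bounded weight structure $w$ on a triangulated category; see \cite{bws} and \cite[\S1.2]{brel}. It provides increasing classes $w_{\le m}=w_{\le 0}[m]$ and decreasing classes $w_{\ge m}=w_{\ge 0}[m]$. They are closed under extensions and retracts, and
\[
\Hom(w_{\le m},w_{\ge m+1})=0 .
\]
Every object lies in some $w_{\le m}$ and in some $w_{\ge n}$. The objects of $w_{\le m}\cap w_{\ge m}$ are called \emph{pure of weight $m$}. The class $w_{\le m}$ (resp.\ $w_{\ge m}$) is generated under extensions by pure objects of weights $\le m$ (resp.\ $\ge m$).

\subsection{On transversality and simple objects}\label{ssimple}

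Let $t$ be a bounded $t$-structure on the same category, with heart $\mathcal A$ and cohomology functors $H^n$.

\begin{defi}\label{dtrans}
We say that $t$ is \emph{transversal} to $w$ if for all $M\in\mathcal A$ and $m\in\z$ there is an exact sequence $0\to M'\to M\to M''\to 0$ in $\mathcal A$ with $M'\in w_{\le m}$ and $M''\in w_{\ge m+1}$.
\end{defi}

This is the definition used in \cite{bmm}. The next lemma is formal; compare \cite[\S1.2]{btrans} and \cite[\S1.7]{beis}.

\begin{lem}\label{lsimple}
Suppose that all objects of $\mathcal A$ have finite length. Then $t$ is transversal to $w$ if and only if every simple object of $\mathcal A$ is pure. In that case the following hold.

1. The objects of $\mathcal A$ have finite increasing filtrations given by exact functors $W_m$, and $W_mM/W_{m-1}M$ is semisimple and pure of weight $m$.

2. If $M\in w_{\le m}$, then every subquotient of $H^nM$ lies in $w_{\le m+n}$.
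\end{lem}

\begin{proof}
Assume transversality. For a simple $P$ take the least $m$ with $P\in w_{\le m}$. In the exact sequence for $P$ and $m-1$ the subobject is not $P$, so it is zero. Thus $P\in w_{\ge m}$.

Conversely, assume that simple objects are pure. If $P,P'$ are simple of weights $a\le b$, then $\Ext^1(P,P')=\Hom(P,P'[1])=0$. So any composition series of $M\in\mathcal A$ can be rearranged to make the weights non-decreasing from the bottom up. Let $W_mM$ be the step formed by the factors of weight $\le m$. Then $W_mM\in w_{\le m}$ and $M/W_mM\in w_{\ge m+1}$, which gives transversality.

1. $W_mM$ is the largest subobject whose simple factors all have weight $\le m$, so $W_m$ is a left exact functor. It is exact because the length of $W_mM$ is additive in $M$. Semisimplicity follows from the vanishing of $\Ext^1$ for $a=b$.

2. Let $n$ be the top degree with $H^nM\ne0$. The morphism $M\to (H^nM/W_{m+n}H^nM)[-n]$ has target in $w_{\ge m+1}$, so it vanishes. Hence $H^nM=W_{m+n}H^nM$, which is the claim in degree $n$. The triangle $H^nM[-n-1]\to\tau_{<n}M\to M$ now shows that $\tau_{<n}M\in w_{\le m}$, and we conclude by induction.
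\end{proof}

\section{On motives over a base and their realizations}\label{smot}

In \S\ref{sfacts} we state the published results that we use; none of them involves a motivic $t$-structure. In \S\ref{sspread} we spread out motives from a field. In \S\ref{scover} we construct the double cover.

\subsection{The standard formalism}\label{sfacts}

Write $D(S)$ for the category $DM_c(S)$ of constructible Beilinson motives. For (M1) and (M2) see \cite[\S\S14--15]{cd}, and for (M3) see \cite[\S7.2]{cdet}.

\begin{itemize}
\item[(M1)] The $D(S)$ are idempotent complete tensor triangulated categories. They have pullbacks along all morphisms, and the six operations for morphisms of finite type, with base change, localization triangles and Verdier duality $\dual$. Finite universal homeomorphisms induce equivalences. If $e:\spe K'\to\spe K$ is a finite separable extension of fields, the identity functors are retracts of $e_*e^*$ and $e^*e_*$.

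\item[(M2)] If a ring is a filtered colimit of rings $A$, its category of motives is the $2$-colimit of the $D(\spe A)$.

\item[(M3)] The $l$-adic realization $r:D(S)\to D^b_c(S,\ql)$ commutes with all the operations in (M1).
\end{itemize}

The category $D(S)$ has a bounded \emph{Chow weight structure} $w$ with the following properties; see \cite[\S3]{heb} and \cite[\S\S2.1--2.3]{brel}.

\begin{itemize}
\item[(W1)] For $f$ of finite type, $f_!$ preserves $w_{\le m}$ and $f_*$ preserves $w_{\ge m}$. The duality $\dual$ exchanges $w_{\le m}$ with $w_{\ge -m}$.

\item[(W2)] $M\in w_{\le m}$ if and only if $x^*M\in w_{\le m}$ for all $x\in S$. Likewise, $M\in w_{\ge m}$ if and only if $x^!M\in w_{\ge m}$ for all $x\in S$.

\item[(W3)] Purely inseparable extensions of fields induce equivalences that identify the weight structures. Over a perfect field, the pure objects of weight $0$ are the classical Chow motives: retracts of sums of $f_*\q_X(n)[2n]$, with $f$ smooth and projective.
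\end{itemize}

By (W3), extension of fields preserves both weight bounds, and the weights of pure motives over a field add under $\otimes$. By (W2), it follows that all pullbacks preserve $w_{\le m}$, and that $w_{\le m}\otimes w_{\le n}\subset w_{\le m+n}$ over any base.

Finally, let $S$ be of finite type over the regular scheme $S_0$, where $\dim S_0\le1$. For $x\in S$ with image $s\in S_0$ put
\[
\delta(x)=\operatorname{trdeg}\bigl(k(x)/k(s)\bigr)+\dim\overline{\{s\}} .
\]
On an irreducible scheme $\delta(x)+\dim\mathcal O_{S,x}$ is constant, so another choice of $S_0$ changes $\delta$ by a constant. Such a change only shifts the $t$-structures below.

\begin{itemize}
\item[(P1)] Say that $F\in\pd^{\le0}$ if each $x^*F$ lies in degrees $\le-\delta(x)$, and that $F\in\pd^{\ge0}$ if each $x^!F$ lies in degrees $\ge-\delta(x)$. This is a bounded self-dual $t$-structure on $D^b_c(S,\ql)$, and the objects of its heart have finite length. Pullbacks along \'etale morphisms and localizations are $t$-exact, if $\delta$ is pulled back too. For a closed immersion $i$ and an open immersion $j$, the functor $i_*$ is $t$-exact, $i^*$ and $j_!$ are right $t$-exact, and $i^!$ and $j_*$ are left $t$-exact. See \cite{bbd}, \cite[Theorem 6.3]{eke} and \cite[\S2]{hub}.

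\item[(P2)] \emph{Artin vanishing.} If $f$ is affine and of finite type, then $f_!$ is left $t$-exact. See \cite[4.1.2]{bbd}; over a one-dimensional $S_0$ this is the dual of Gabber's affine Lefschetz theorem \cite{ps}.

\item[(P3)] \emph{Weak Lefschetz.} Let $k$ be algebraically closed, $Y\subset\af^n_k$ closed, and $E\in\pd^{\le0}(Y)$. For a general hyperplane $H$ the Gysin map $H^0_c(Y\cap H,E)(-1)\to H^2_c(Y,E)$ is bijective. This is Deligne's theorem \cite[Corollary A.5]{katz}; see \cite[Lemma 2.6]{zha} for this form.
\end{itemize}

\subsection{Spreading out}\label{sspread}

\begin{lem}\label{lspread}
Let a field $L$ be a directed union of subrings $A$. Let $M\in D(L)$, and let $M_A$ be compatible models of $M$, as provided by (M2). For large $A$ the cohomology sheaves of $rM_A$ are lisse. If $M$ lies in $w_{\le m}$ (resp.\ $w_{\ge m}$), then for large $A$ so does every fibre $x^*M_A$.
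\end{lem}

\begin{proof}
A constructible sheaf on $\spe A$ becomes lisse after inverting some non-zero element, and that element is invertible in a larger $A$.

By (W3) and (M2), there is a finite purely inseparable extension $L(\alpha_1,\dots,\alpha_c)$ over which $M$ is built, by finitely many extensions and retracts, from objects $f_*\q_X(n)[2n+i]$ with $f$ smooth projective and $i\le m$ (resp.\ $i\ge m$). For large $A$, the ring $A'=A[\alpha_1,\dots,\alpha_c]$ is finite and radicial over $A$, and this description is defined over $A'$. By base change it passes to all fibres of $M_{A'}$. By (W3) the resulting bound holds for the fibres of $M_A$.
\end{proof}

\subsection{Double covers and stalks}\label{scover}

\begin{lem}\label{lcover}
Let $Z$ be an affine scheme of finite type over a field with algebraic closure $k$. Let $F\in\pd^{\le0}(Z)$ and $z\in Z(k)$. Then there are an affine \'etale $Z$-scheme $U$ and a point $u\in U(k)$ over $z$ such that restriction to $u$ is a surjection
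\[
H^0_c(U_k,F)\longrightarrow H^0(F_z).
\]
\end{lem}

\begin{proof}
We first work over $k$. Put $V=H^0(F_z)$ and form the triangle $F'\to F\to z_*V$. The stalk of $F'$ at $z$ is $\tau_{<0}F_z$, so $F'\in\pd^{\le0}$.

Embed $Z$ in $\af^n$, and embed $Z\times\af^1$ in $\af^{n+2}$ by $(v,y)\mapsto(v,y,y^2)$. A general hyperplane section is a double cover
\[
\rho:\widetilde Z=\{y^2+ay=h(v)\}\longrightarrow Z,
\]
where $a$ is a scalar and $h$ is an affine-linear function. In every characteristic it is \'etale over the affine open set $Z^\circ=\{a^2+4h\neq0\}$, and $z\in Z^\circ$ for general $(a,h)$. The involution $y\mapsto-a-y$ gives $\rho_*\ql=\ql\oplus\cl$, where $\cl$ has rank one on $Z^\circ$ and vanishes elsewhere. Applying (P3) to the pullback of $F'[1]$ to $Z\times\af^1$, we get
\[
H^1_c(Z,F')\oplus H^1_c(Z,F'\otimes\cl)=H^1_c(\widetilde Z,F')
\cong H^3_c(Z\times\af^1,F')(1)\cong H^1_c(Z,F').
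\]
Comparing dimensions gives $H^1_c(Z,F'\otimes\cl)=0$. Hence $H^0_c(Z,F\otimes\cl)\to V\otimes\cl_z$ is surjective.

Put $U=\rho^{-1}(Z^\circ)$. This surjection is the anti-invariant part of the restriction map $H^0_c(U,F)\to V\oplus V$ to the two points over $z$. So either point can serve as $u$.

Over the original field, choose the general pair $(a,h)$ with coefficients in a finite separable extension; this is possible because the separable closure is infinite. The resulting $U$ is affine and \'etale over $Z$, and $U_k$ contains the scheme just constructed as an open and closed subscheme.
\end{proof}

\section{On the motivic $t$-structure and its niceness}\label{smain}

We state the main theorem in \S\ref{sstate}. Its two formal parts are proved in \S\ref{sglue} and \S\ref{sfields}. The weight estimate is in \S\ref{strait}, and niceness is deduced in \S\ref{spure}.

\subsection{The main theorem}\label{sstate}

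\begin{defi}
Let $D^{\le n}(S)$ and $D^{\ge n}(S)$ be the preimages of $\pd^{\le n}$ and $\pd^{\ge n}$ under $r$, and put $\mm(S)=D^{\le0}(S)\cap D^{\ge0}(S)$. We say that $t_l$ \emph{exists} over $S$ if these classes form a $t$-structure. We say that $t_l$ is \emph{nice} over $S$ if it exists and is transversal to $w$.
\end{defi}

Suppose that $t_l$ exists. It is then bounded. If $rM=0$, then $M\in D^{\le0}\cap D^{\ge1}$, so $M=0$. Thus $r$ is exact and faithful on $\mm(S)$, the objects of $\mm(S)$ have finite length, and Lemma \ref{lsimple} applies. Over a field, $\otimes$ is $t$-exact and a tensor product of non-zero objects is non-zero, since this is true after realization.

\begin{theo}\label{tmain}
Let $S$ be a reasonable $\z[1/l]$-scheme.

I. If $t_l$ exists over every residue field of $S$, then it exists over $S$.

II. If $S$ is equicharacteristic and $t_l$ is nice over every residue field of $S$, then $t_l$ is nice over $S$. In particular, $\mm(S)$ has an exact weight filtration with semisimple factors.

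III. If $t_l$ exists (resp.\ is nice) over one universal domain, then it exists (resp.\ is nice) over every field of the same characteristic. So the hypotheses of I and II need only be checked over universal domains.
\end{theo}

\subsection{Gluing: the proof of part I}\label{sglue}

We follow \cite[\S3.2]{bmm} and \cite[1.4.10]{bbd}. We may assume that $S$ is reduced and, by Noetherian induction, that $t_l$ exists over its proper closed subschemes. Let $\eta$ be a generic point, $j:U\to S$ a sufficiently small open neighbourhood of $\eta$, and $i$ the complementary closed immersion. Two axioms need proof.

\emph{Orthogonality.} Let $h:M\to N$, with $M\in D^{\le0}$ and $N\in D^{\ge1}$. Then $h_\eta=0$, so $j^*h=0$ by (M2). Hence $h$ comes from $\Hom(i_*i^*M,N)=\Hom(i^*M,i^!N)$, which is zero by induction.

\emph{Truncation.} Given $M$, truncate $M_\eta$ in degree $-\delta(\eta)$ and extend the resulting triangle to a triangle $M'_U\to j^*M\to M''_U$. A perverse cohomology sheaf that vanishes at $\eta$ vanishes near $\eta$. So for small $U$ we have $M'_U\in D^{\le0}$ and $M''_U\in D^{\ge1}$. Form the triangles
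\[
N\to M\to j_*M''_U,\qquad M'\to N\to i_*\tau_{\ge1}i^*N .
\]
Then $j^*M'\cong M'_U$ and $i^*M'\cong\tau_{\le0}i^*N$, so $M'\in D^{\le0}$. The cone of $M'\to M$ is an extension of the two right-hand terms, so it lies in $D^{\ge1}$. \qed

\subsection{Changing the field: the proof of part III}\label{sfields}

A universal domain contains a copy of every finitely generated field of its characteristic. So part III follows from the next statement.

\begin{pr}\label{pfields}
The class of fields over which $t_l$ exists (resp.\ is nice) is closed under directed unions, algebraic extensions, and passage to subfields.
\end{pr}

\begin{proof}
Both properties ask for $\Hom(D^{\le0},D^{\ge1})=0$ and for certain \emph{decompositions}, i.e., triangles $M'\to M\to M''$ with $M'\in\mathcal X$ and $M''\in\mathcal Y$. For existence, $M$ is arbitrary and $(\mathcal X,\mathcal Y)=(D^{\le0},D^{\ge1})$. For niceness we also take $M\in\mm$ and $(\mathcal X,\mathcal Y)=(\mm\cap w_{\le m},\mm\cap w_{\ge m+1})$.

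All these classes are preserved by retracts, by extension of the field, and by direct image along finite extensions. Membership in $D^{\le n}$ or $D^{\ge n}$ can be tested after extending the field. So (M2) settles directed unions. Purely inseparable extensions change nothing, by (W3).

Once orthogonality holds, we have $\Hom(\mathcal X,\mathcal Y)=\Hom(\mathcal X,\mathcal Y[-1])=0$ in both cases. Then every endomorphism of $M$ extends uniquely to a given decomposition \cite[1.1.9]{bbd}. Splitting idempotents, we see that \emph{a retract of an object with a decomposition has one too}.

Let $e:\spe K'\to\spe K$ be finite and separable, and assume the property over $K$. By (M1), $e_*$ is faithful, which gives orthogonality over $K'$. Each $M$ over $K'$ is a retract of $e^*e_*M$, which gives decompositions. This settles algebraic extensions.

Finally, let $K\subset L$ and assume the property over $L$. We may take both fields perfect. Write $L$ as the union of its finitely generated $K$-subalgebras $A$. A closed point of $\spe A$ gives a finite separable $e:\spe K'\to\spe K$. A morphism over $K$ that vanishes over $L$ vanishes over some $A$, hence over $K'$, hence over $K$ by (M1). This gives orthogonality. A decomposition of $M_L$ extends to a triangle over some $A$, with middle term $M_A$. For large $A$ its fibre over $K'$ is a decomposition of $e^*M$, by Lemma \ref{lspread}. So $e_*e^*M$ has a decomposition, and so does its retract $M$.
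\end{proof}

\subsection{Weights on a trait: the tensor square}\label{strait}

\begin{lem}\label{ltrait}
Let $T$ be an equicharacteristic trait with generic point $\eta$ and closed point $s$, where $\delta(s)=0$. Suppose that $t_l$ is nice over an algebraic closure $k$ of $k(s)$. Let $G\in D^{\ge1}(T)$ satisfy $G_\eta\in w_{\le m}$. Then all subquotients of $H^0(G_k)$ lie in $w_{\le m}$.
\end{lem}

\begin{proof}
The complex $rG_\eta$ lies in degrees $\ge0$, and $s^!rG$ lies in degrees $\ge1$. By the localization triangle, the ordinary cohomology sheaves of $rG$ therefore satisfy
\begin{equation}\label{einj}
\mathcal H^n=0\ \text{ for }n<0,\qquad
\mathcal H^0_{\bar s}\to\mathcal H^0_{\bar\eta}\ \text{ is injective}.
\end{equation}
We use only \eqref{einj} and the bound on $G_\eta$. Both survive pullback along a surjective morphism of traits. So by Cohen's structure theorem we may assume that $T=\spe k[[\pi]]$.

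\emph{Passing to a curve.} The ring $k[[\pi]]$ is the directed union of its normal finitely generated $k[\pi]$-subalgebras $A$, and $k((\pi))$ is the union of the $A[1/\pi]$. By (M2) and Lemma \ref{lspread}, $G$ has a model $G_B$ on some $B=\spe A$ whose restriction to $B^\circ=B[1/\pi]$ lies in $w_{\le m}$ and has lisse cohomology sheaves. Let $b\in B(k)$ be the image of $s$. Normalize an integral curve through $b$ that meets $B^\circ$, and delete finitely many points. This gives a smooth connected affine curve $C\to B$ and a point $c\in C(k)$ over $b$, such that $C^\circ=C\setminus\{c\}$ maps to $B^\circ$. Let $E$ be the pullback of $G_B$ to $C$. Then $E_c=G_k$, and $rE$ has no cohomology sheaves in negative degrees.

Put $F=\mathcal H^0(rG_B)$. Since $B$ is normal, the preimage of $B^\circ$ in the strict henselization of $B$ at $b$ is connected. The sheaf $F$ is lisse there, so the kernel of $F_b\to F_{\bar y}$ is the same for all geometric points $\bar y$ of this preimage. By \eqref{einj} this kernel is zero. Hence $F|_C$ has injective specialization maps, and so does its tensor square. The latter sheaf thus has no non-zero sections with finite support. As $C$ is affine, we obtain $H^0_c(C,r(E\otimes E))=0$.

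\emph{The estimate.} Let $p$ and $p^\circ$ be the structure morphisms of $C$ and $C^\circ$, and put $V=H^0(G_k)$. We have shown that $H^0p_!(E\otimes E)=0$. So the localization triangle gives a monomorphism in $\mm(k)$:
\[
V\otimes V=H^0(E_c\otimes E_c)\hookrightarrow H^1p^\circ_!\bigl((E\otimes E)|_{C^\circ}\bigr).
\]
By (W1) and Lemma \ref{lsimple}(2), all subquotients of the target lie in $w_{\le2m+1}$. Let $V'$ be a simple subquotient of $V$, of weight $a$. Then $V'\otimes V'$ is a non-zero subquotient of $V\otimes V$, and it is pure of weight $2a$. Thus $2a\le2m+1$, i.e., $a\le m$.
\end{proof}

\subsection{Purity of simple objects: the proof of part II}\label{spure}

By part I, $t_l$ exists over all subschemes of $S$. By Lemma \ref{lsimple}, we must show that each simple $P\in\mm(S)$ is pure. We use induction on $\dim S$. The support of a motive will mean the closed support of its realization.

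\emph{Step 1. The generic weight.} Replace $S$ by the support of $P$, with its reduced structure. For a non-empty open $j:U\to S$ the object $j^*P$ is simple. Indeed, a non-zero subobject $M\subset j^*P$ gives a non-zero, hence epimorphic, map $H^0j_!M\to P$, so that $M=j^*P$. It follows that $S$ is irreducible. It also follows that the generic fibre of $P$ is simple up to a shift, since exact sequences spread out from the generic point as in \S\ref{sglue}. This fibre is therefore pure, say of weight $m$.

It suffices to prove that $P\in w_{\le m}$. Indeed, $\dual P$ is simple too. Its generic fibre is the dual of that of $P$ up to a twist $(d)[2d]$, and so has weight $-m$. The same statement for $\dual P$ then gives $P\in w_{\ge m}$.

By (W2) we may now assume that $S=\spe A$. Here $A$ is a domain, finitely generated over a subring $A_0$ that is a field or a Dedekind domain. For every non-zero $g\in A$ we have
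\begin{equation}\label{ediv}
P|_{V(g)}[-1]\in\mm(V(g)).
\end{equation}
To see this, let $j:S[1/g]\to S$. By (P1) and (P2), $j_!j^*P$ lies in $\mm(S)$. Its non-zero map to $P$ is an epimorphism, and the kernel is the direct image of $P|_{V(g)}[-1]$.

\emph{Step 2. Reduction to one stalk.} By Lemma \ref{lspread} and (W2), there is a non-zero $f\in A$ with $P|_{S[1/f]}\in w_{\le m}$. By induction $t_l$ is nice over $V(f)$, so there is an exact sequence
\[
0\to Q\to P|_{V(f)}[-1]\to N\to0,\qquad Q\in w_{\le m-1},\quad N\in w_{\ge m}.
\]
Thus $P_y\in w_{\le m}$ for every point $y$ outside the support of $N$. It remains to show that $N=0$.

Suppose not, and let $x$ be a generic point of the support of $N$. Shrink the affine scheme $S$ so that this support is $\overline{\{x\}}$. Adding a constant to $\delta$ and shifting $P$ and $m$ accordingly, we may assume that $\delta(x)=0$. Then $x^*$ is right $t$-exact, and $N_x=x^!N$. Hence
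\begin{equation}\label{ebad}
N_x\ \text{ is a non-zero quotient of } H^{-1}(P_x) \text{ lying in } w_{\ge m}.
\end{equation}

\emph{Step 3. Fibring over a trait.} Let $\gp\subset A$ be the prime of $x$. Choose $\xi_1,\dots,\xi_n\in A$ whose images form a transcendence basis of $k(x)$ over the residue field of $\gp\cap A_0$.
\begin{itemize}
\item If $\gp\cap A_0=0$, put $\pi=f$ and $B=A_0[\xi_1,\dots,\xi_n,\pi]$.
\item Otherwise, let $\pi\in A_0$ be a uniformizer at $\gp\cap A_0$, and put $B=A_0[\xi_1,\dots,\xi_n]$.
\end{itemize}
We regard $B$ as a polynomial ring mapping to $A$. In both cases its localization $R$ at the preimage of $\gp$ is an equicharacteristic discrete valuation ring with uniformizer $\pi$, and $k(x)$ is finite over its residue field.

Put $T=\spe R=\{\eta,s\}$ and $X=\spe(A\otimes_BR)$. Then $X$ is a localization of $S$ and is of finite type over $T$, with $x$ a closed point of $X_s$. The function $\delta$ restricts to the one defined by $X\to T$, since both vanish at $x$. Consequently $P|_X\in\mm(X)$, and $P|_{X_s}[-1]\in\mm(X_s)$ by \eqref{ediv}. Since $\pi$ vanishes on the support of $N$, we also have $P|_{X_\eta}\in w_{\le m}$.

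\emph{Step 4. Conclusion.} Let $k$ be an algebraic closure of $k(x)$, and $\bar x\in X_s(k)$ the corresponding point. By Proposition \ref{pfields}, $t_l$ is nice over $k$. Apply Lemma \ref{lcover} to $rP|_{X_s}[-1]$ and $\bar x$. The resulting affine \'etale $X_s$-scheme is the special fibre of an affine \'etale $X$-scheme $U$, because \'etale algebras lift along surjections of rings \cite[Tag 04D1]{stacks}. Let $q:U\to T$ be the projection, and put
\[
G=q_!(P|_U)[-1].
\]
Then $G\in D^{\ge1}(T)$ by (P2), and $G_\eta\in w_{\le m-1}$ by (W1). Base change and restriction to the point $u$ of Lemma \ref{lcover} give a morphism
\[
H^0(G_k)\longrightarrow H^{-1}(P_{\bar x})
\]
in $\mm(k)$. It is an epimorphism, since its realization is. By Lemma \ref{ltrait}, every quotient of $H^{-1}(P_{\bar x})$ therefore lies in $w_{\le m-1}$. But by \eqref{ebad}, $N_{\bar x}$ is a non-zero quotient lying in $w_{\ge m}$. This contradiction completes the proof of Theorem \ref{tmain}. \qed

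\section{Supplements}\label{ssup}

In \S\ref{szero} and \S\ref{sindl} we recover two complements to the main theorem that are given in \cite{bmm}. In \S\ref{sscope} we say what the method does not give.

\subsection{Characteristic zero}\label{szero}

\begin{coro}
If $t_l$ exists over $\mathbb C$, then it is nice over every reasonable $\q$-scheme.
\end{coro}

\begin{proof}
As in \cite{bmm}, the input over $\mathbb C$ is a theorem of Beilinson \cite[\S\S1.4--1.5]{beis}. If $t_l$ exists over a field of characteristic zero, then every simple object of its heart is, up to shift and Tate twist, a retract of the motive of a smooth projective variety. So $t_l$ is nice over $\mathbb C$ by Lemma \ref{lsimple}, and Theorem \ref{tmain} applies.
\end{proof}

\subsection{On the choice of $l$}\label{sindl}

\begin{coro}
Suppose that over a universal domain of each characteristic $p\ge0$ the $t$-structures $t_l$, $l\ne p$, exist and coincide. Let $S$ be any reasonable scheme, with no prime assumed invertible. Then $D(S)$ has a $t$-structure that restricts to $t_l$ over $S[1/l]$ for every $l$.
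\end{coro}

\begin{proof}
A motive over a field is defined over a finitely generated subfield, which embeds in the universal domain. So over every field the classes $D^{\le n}$ and $D^{\ge n}$ are independent of $l$. By Theorem \ref{tmain}, $t_2$ exists over $S[1/2]$ and $t_3$ exists over the closed complement. Glue them by \cite[1.4.10]{bbd}. By (P1) and (M3), the two halves of the result are given by the conditions $x^*M\in D^{\le-\delta(x)}(k(x))$ for all $x$, and $x^!M\in D^{\ge-\delta(x)}(k(x))$ for all $x$. Over $S[1/l]$ the same conditions define $t_l$.
\end{proof}

\subsection{On the scope of the method}\label{sscope}

\begin{rema}
1. Equal characteristic is used only in Lemma \ref{ltrait}. That lemma for traits of mixed characteristic would give Theorem \ref{tmain}(II) for all reasonable schemes. It is a statement of weight-monodromy type, and we do not prove it.

2. The unconditional degeneration of Chow-weight spectral sequences \cite[Theorem 2.5.4]{bmm} is bypassed here, not reproved. The same goes for its by-product, Corollary 3.2.4(2) of ibid., on filtrations for a $t_l$ that is not assumed to be nice.
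\end{rema}

\end{document}
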